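\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SU}{SU}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Sym}{\SU(2)^2\times\mathrm{U}(1)}
\newcommand{\Bsev}{\mathbb{B}_7}
\newcommand{\R}{\mathbb{R}}

\title[$G_2$-instantons on the $\Bsev$ family: a short proof]
{A short proof of the classification of invariant $G_2$-instantons on the ALC $\Bsev$ metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{.25cm}
\setlength{\parindent}{0cm}

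\begin{abstract}
We give an elementary proof of the theorem of Stein and Turner that classifies the $\Sym$-invariant $G_2$-instantons on the bundle $P_1$ over each asymptotically locally conical member of the $\Bsev$ family. An integrating factor turns the instanton equations into the regular initial-value problem $x'=-xy$, $y'=-Kx^2$, where the positive weight $K(s)$ decays like $s^{-5}$. Along a complete solution, $y$ and $y-x^2\int_s^\infty K$ approach the same limit monotonically from opposite sides. The classification and the decay rates then follow by shooting forward from the singular orbit. No bound on the curvature is assumed.
\end{abstract}
\maketitle

\section{Introduction}

The programme of Donaldson--Thomas and Donaldson--Segal \cite{DT98,DS11} proposes to study a $G_2$-manifold $(M,\varphi)$ through its \emph{$G_2$-instantons}. These are the connections $A$ on a principal bundle over $M$ whose curvature satisfies
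\begin{equation}\label{eq:instanton}
F_A\wedge *\varphi=0.
\end{equation}
A symmetry group acting with co-homogeneity one reduces \eqref{eq:instanton} to ordinary differential equations, and one can then hope to list all the invariant solutions.

This paper concerns the $\Bsev$ family of complete $\Sym$-invariant $G_2$-metrics on $S^3\times\R^4$ \cite{BGGG01,Bog13,FHN21}. These metrics are \emph{asymptotically locally conical} (ALC): at infinity they approach a circle bundle over a six-dimensional cone, with fibres of constant size $\ell$. One of them, the BGGG metric of \cite{BGGG01}, is explicit.

Lotay and Oliveira \cite{LO18} showed that the invariant instantons on a certain $\SU(2)$-bundle $P_1$, defined near the singular orbit $S^3$, form a two-parameter family. For the BGGG metric, they found one region of parameters where these extend globally with bounded curvature, and another where they do not. Stein and Turner \cite{ST25} then described the whole region of global solutions, for every ALC member of the family.

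The proof in \cite{ST25} works from both ends of the manifold. It constructs a family of solutions at infinity from a singular initial-value problem. It continues them backward to the singular orbit, using invariance of domain and the theory of asymptotically autonomous systems. The boundary of the region is then obtained by matching limits of solutions from the two ends. We show that none of these steps is needed.

\subsection*{Main results and plan of the paper}
Let $t$ be the distance to the singular orbit. An invariant instanton on $P_1$ is described by two functions $f^+=f_1^+t+O(t^3)$ and $g^+=g_1^+t+O(t^3)$, and is determined by the initial conditions $(f_1^+,g_1^+)\in\R^2$; see Proposition \ref{prop:local}. The following statement contains the main theorem of \cite{ST25}, its more detailed version \cite[Theorem 3.12]{ST25}, and the accompanying decay rates.

\begin{thmx}\label{thm:A}
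Fix an ALC member of the $\Bsev$ family, with asymptotic circle length $\ell>0$. There is a continuous, strictly increasing bijection $f\colon[\tfrac12\ell^{-2},\infty)\to[0,\infty)$ such that the $\Sym$-invariant $G_2$-instantons on $P_1\to S^3\times\R^4$ are exactly the following:
\begin{enumerate}
\item[\textup{(i)}] the abelian instantons, with $f_1^+=0$ and $g_1^+\in\R$;
\item[\textup{(ii)}] the irreducible instantons, with $g_1^+>\tfrac12\ell^{-2}$ and $0<|f_1^+|\le f(g_1^+)$.
\end{enumerate}
They all satisfy $|F_A|=O(t^{-2})$. For all other initial conditions, the curvature blows up at a finite value of $t$.

In case \textup{(ii)}, the limit $G_\infty=\lim_{t\to\infty}g^+$ exists, and $G_\infty\ge\ell^{-1}$, with equality if and only if $|f_1^+|=f(g_1^+)$. If $g^+_{\mathrm{ab}}$ denotes the abelian solution with the same limit, then for some $\lambda\neq0$, as $t\to\infty$,
\begin{equation}\label{eq:decay}
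f^+\sim\lambda\, t^{-5/2}e^{-(G_\infty-\ell^{-1})t},
\qquad
g^+-g^+_{\mathrm{ab}}=O\bigl(t^{-4}e^{-2(G_\infty-\ell^{-1})t}\bigr).
\end{equation}
\end{thmx}

In particular, the initial conditions of global instantons form a closed set. The irreducible ones approach an abelian instanton exponentially in the interior of this set, and polynomially on its boundary.

The proof takes two things from the literature, both of which are needed to state the theorem: the description of the $\Bsev$ metrics, and the local classification of \cite{LO18}. We recall the former in \S\ref{sec:structures}, and use it to define an integrating factor. In \S\ref{sec:equations}, this brings the instanton equations to the form
\[
x'=-xy,\qquad y'=-K(s)\,x^2,\qquad s\geq 0.
\]
The main observation, in \S\ref{sec:properties}, is that
\[
z=y-x^2\int_s^\infty K\qquad\text{satisfies}\qquad z'=2x^2y\int_s^\infty K.
\]
It follows that a non-abelian solution is global with $G_\infty>\ell^{-1}$ exactly when $z$ is positive at some time. It blows up exactly when $y$ is negative at some time. Both conditions are detected in finite time, so they define open sets $U_+$ and $U_-$ of initial conditions. In \S\ref{sec:boundary}, connectedness and a comparison lemma show that a single curve separates them, as in Figure \ref{fig:region}. In \S\ref{sec:asymptotics}, we read off \eqref{eq:decay} from the inequality $z\le\lim y\le y$.

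\begin{figure}[ht]
\centering
\begin{tikzpicture}
\fill[red!12] (-1.5,0) rectangle (5,2.6);
\fill[green!15] plot[domain=0:2.236,smooth,variable=\v] ({\v*\v},{\v}) -- (5,0) -- cycle;
\draw[very thick] plot[domain=0:2.236,smooth,variable=\v] ({\v*\v},{\v}) node[right] {$G_\infty=\ell^{-1}$};
\draw[->] (-1.5,0) -- (5.4,0) node[right] {$y_0=2g_1^+-\ell^{-2}$};
\draw[->] (0,0) -- (0,2.9) node[above] {$x_0=2f_1^+$};
\node at (1.4,2.15) {$U_-$: blow-up};
\node at (3.2,0.7) {$U_+$: $G_\infty>\ell^{-1}$};
\end{tikzpicture}
\caption{A schematic picture of the initial conditions with $f_1^+>0$. The horizontal axis consists of abelian solutions.}
\label{fig:region}
\end{figure}

\subsection*{Relation to earlier work}
The variable $s$ and the normalisation of $f^+,g^+$ by the metric coefficient $A_3$ come from \cite{LO18}, as does the function $H$ that underlies our integrating factor. The comparison principle of Lemma \ref{lem:comparison} is due to Stein and Turner \cite[\S3.3]{ST25}, and we prove it again in a few lines. Shooting between two disjoint open sets is a classical method \cite{Waz47,HM12}. For $v=\log x$, our system reads $v''=Ke^{2v}$. This is the one-dimensional equation of prescribed negative Gaussian curvature, and a related structure theory for entire solutions in the plane is due to Cheng and Ni \cite{CN91}. We use no results from that theory.

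What shortens the proof is the integrable weight $K$ together with the function $z$. These replace \cite[\S\S3.4--3.6]{ST25}. We also need neither the non-existence result \cite[Theorem 8]{LO18} nor the inequalities between metric coefficients used to extend it in \cite[\S3.2]{ST25}. The adiabatic limit in \cite[\S4]{ST25} is a separate result, which we do not discuss.

Alonso \cite[\S5]{Alo26} has recently extended the classification, for instantons of bounded curvature, to co-closed ALC backgrounds, again with a continuous and strictly increasing boundary function. That argument also compares pairs of solutions and studies the limit of $g^+$. We have seen only its statement and part of its outline. Our step-by-step comparison is therefore with \cite{ST25}, and some of our estimates may have counterparts in \cite{Alo26}.

\section{\texorpdfstring{$G_2$}{G2} structures}\label{sec:structures}

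We follow the notation of \cite{ST25}. A dot denotes $\frac{d}{dt}$, and $u\sim v$ means that $u/v\to1$.

\subsection{The \texorpdfstring{$\Bsev$}{B7} family}
The complement of the singular orbit in $M=S^3\times\R^4$ is $(0,\infty)\times\SU(2)^2$. Choose left-invariant coframes $e_i$, $e_i'$ on the two factors with $de_i=-e_j\wedge e_k$ and $de_i'=-e_j'\wedge e_k'$ for cyclic $(ijk)$. Set $e_i^\pm=\frac12(e_i\pm e_i')$.

The ALC members of the $\Bsev$ family are constructed in \cite{Bog13} and in \cite[Proposition 4.5(i), Theorem 6.16(i)]{FHN21}. In the variables of \cite[\S2.2]{LO18}, with the indices relabelled, their metrics are
\[
dt^2+\sum_{i=1}^3\Bigl(A_i^2\,(e_i^+)^2+B_i^2\,(e_i^-)^2\Bigr),\qquad A_1=A_2,\quad B_1=B_2.
\]
The coefficients are smooth positive functions on $(0,\infty)$ solving
\begin{equation}\label{eq:metric}
\begin{aligned}
\dot A_1&=\frac12\left(\frac{B_1^2+B_3^2-A_1^2}{B_1B_3}-\frac{A_3}{A_1}\right),
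&\qquad \dot A_3&=\frac12\left(\frac{A_3^2}{A_1^2}-\frac{A_3^2}{B_1^2}\right),\\
\dot B_1&=\frac12\left(\frac{A_1^2+B_3^2-B_1^2}{A_1B_3}+\frac{A_3}{B_1}\right),
&\qquad \dot B_3&=\frac{A_1^2+B_1^2-B_3^2}{A_1B_1}.
\end{aligned}
\end{equation}
Smoothness at the singular orbit gives, for some $r_0>0$,
\begin{equation}\label{eq:zero}
A_i=\tfrac12t+O(t^3),\qquad B_i=2r_0+O(t^2)\qquad\text{as }t\to0,
\end{equation}
and the ALC condition gives
\begin{equation}\label{eq:infinity}
A_1\sim B_1\sim\tfrac{1}{\sqrt3}t,\qquad B_3\sim\tfrac23t,\qquad A_3\to\ell\qquad\text{as }t\to\infty.
\end{equation}
We use nothing else about these functions.

\subsection{An integrating factor}
Define
\[
Q=\frac{A_1^2+B_1^2+B_3^2}{2A_1B_1B_3},
\qquad
h=\frac1{A_3}-\frac{A_3}{\ell^2}+\frac{A_3}{2B_1^2}-Q.
\]
In terms of the function $H$ of \cite{LO18,ST25}, this is $h=A_3(H-\ell^{-2})$.

\begin{lemma}\label{lem:weight}
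The function $w(t)=\exp\int_0^th$ is continuous and positive on $[0,\infty)$, with $w(0)=1$. As $t\to\infty$, we have $A_3=\ell+O(t^{-2})$ and $w\sim c\,t^{-5/2}$ for some $c>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:zero}, both $1/A_3$ and $Q$ equal $2/t+O(t)$ near $t=0$. So $h=O(t)$ there, which proves the first claim. The equations \eqref{eq:metric} give the two identities
\[
\frac{d}{dt}\Bigl((B_1^2-A_1^2)B_3\Bigr)=2A_3B_3,
\qquad
\frac{d}{dt}\log\Bigl(A_1A_3B_1B_3^{1/2}\Bigr)=Q.
\]
By the first identity and \eqref{eq:infinity}, $B_1^2-A_1^2=O(t)$ as $t\to\infty$. Hence
\[
\dot A_3=\frac{A_3^2(B_1^2-A_1^2)}{2A_1^2B_1^2}=O(t^{-3}),
\]
and $A_3=\ell+O(t^{-2})$. It follows that $h+Q=O(t^{-2})$. By the second identity, $h+Q$ is the logarithmic derivative of $wA_1A_3B_1B_3^{1/2}$. This product therefore has a finite positive limit, and \eqref{eq:infinity} gives $w\sim c\,t^{-5/2}$.
\end{proof}

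\section{\texorpdfstring{$G_2$}{G2}-instantons}

\subsection{\texorpdfstring{$G_2$}{G2}-instanton equations}\label{sec:equations}
Let $P_1=M\times\SU(2)$, where $\SU(2)^2$ acts trivially on the fibre and $\mathrm U(1)$ acts through the diagonal torus with weight one. Fix a basis $E_i$ of $\su(2)$ with $[E_j,E_k]=E_i$ for cyclic $(ijk)$. The parameters in Theorem \ref{thm:A} are defined by the following local result.

\begin{proposition}[{\cite[Propositions 6 and 9]{LO18}}]\label{prop:local}
Let $0<T\le\infty$. Up to gauge, every $\Sym$-invariant $G_2$-instanton on $P_1$ over $\{t<T\}$ has the form
\begin{equation}\label{eq:connection}
A=A_1f^+\bigl(E_1\otimes e_1^++E_2\otimes e_2^+\bigr)+A_3g^+\,E_3\otimes e_3^+,
\end{equation}
with $f^+=f_1^+t+O(t^3)$ and $g^+=g_1^+t+O(t^3)$. Every pair $(f_1^+,g_1^+)\in\R^2$ occurs for some $T>0$. For connections of the form \eqref{eq:connection} on $t>0$, equation \eqref{eq:instanton} is equivalent to
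\begin{equation}\label{eq:odes}
\dot f^+=\left(\frac1{A_3}+\frac{A_3}{2A_1^2}-Q-g^+\right)f^+,
\qquad
\dot g^+=\frac{\dot A_3}{A_3}\,g^+-(f^+)^2.
\end{equation}
\end{proposition}

We change variables by
\begin{equation}\label{eq:change}
s=\int_0^tA_3,\qquad f^+=A_3\,w\,x,\qquad g^+=A_3\,(y+\ell^{-2}),\qquad K(s)=w(t)^2,
\end{equation}
and write a prime for $\frac{d}{ds}$. By Lemma \ref{lem:weight}, the map $t\mapsto s$ is a homeomorphism of $[0,\infty)$, and $s-\ell t$ converges as $t\to\infty$. The weight $K$ is continuous and positive on $[0,\infty)$, and $s^5K(s)$ has a finite positive limit.

Substituting the equation for $\dot A_3$ into \eqref{eq:odes} gives
\[
\frac{d}{dt}\left(\frac{f^+}{A_3}\right)=(h-A_3y)\,\frac{f^+}{A_3},
\qquad
\frac{d}{dt}\left(\frac{g^+}{A_3}\right)=-\frac{(f^+)^2}{A_3}.
\]
Since $\dot w=hw$, the instanton equations become
\begin{equation}\label{eq:model}
x'=-xy,\qquad y'=-Kx^2,
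\end{equation}
and by \eqref{eq:zero} the initial values are
\begin{equation}\label{eq:initial}
x_0=x(0)=2f_1^+,\qquad y_0=y(0)=2g_1^+-\ell^{-2}.
\end{equation}
This problem is regular at $s=0$, so the usual theorems on existence, uniqueness and continuous dependence apply. We always take the maximal solution, and call it \emph{complete} if it exists for all $s\ge0$. By Proposition \ref{prop:local}, the invariant instantons on all of $M$ are given precisely by the complete solutions.

If $x_0=0$, the solution is $x\equiv0$, $y\equiv y_0$. This gives the abelian instantons $f^+=0$, $g^+=2g_1^+A_3$. Otherwise, the symmetry $x\mapsto-x$ lets us assume that $x_0>0$, and we do so in \S\ref{sec:properties} and \S\ref{sec:boundary}. Then
\begin{equation}\label{eq:x}
x(s)=x_0\exp\Bigl(-\int_0^sy\Bigr)>0,
\end{equation}
and $y$ is strictly decreasing.

\subsection{Properties of solutions}\label{sec:properties}
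Set $I(s)=\int_s^\infty K$ and $z=y-Ix^2$. Then $z<y$, and \eqref{eq:model} gives
\begin{equation}\label{eq:z}
z'=-Kx^2+Kx^2+2Ix^2y=2Ix^2y.
\end{equation}
In the half-plane $x_0>0$, define
\[
U_+=\{(x_0,y_0): z(s)>0\text{ for some }s\},
\qquad
U_-=\{(x_0,y_0): y(s)<0\text{ for some }s\}.
\]
Both sets are open, by continuous dependence on initial conditions.

\begin{lemma}\label{lem:trichotomy}
The sets $U_+$ and $U_-$ are disjoint. Moreover:
\begin{enumerate}
\item[\textup{(i)}] A solution starting outside $U_-$ is complete, with $x\le x_0$. There is a number $y_\infty\ge0$ such that $y$ decreases to $y_\infty$ and $z$ increases to $y_\infty$. In particular, $y_\infty>0$ if and only if the solution starts in $U_+$.
\item[\textup{(ii)}] A solution starting in $U_-$ has $y\to-\infty$ at a finite value of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:z} we have $z'\ge2Ix^2z$, so once $z$ is positive it stays positive. From then on $y>z>0$. Since $y$ is decreasing, it is also positive at all earlier times. Thus $U_+\cap U_-=\emptyset$.

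(i) Here $0\le y\le y_0$, so $0<x\le x_0$ by \eqref{eq:x}. The solution is bounded, hence complete, and $y$ decreases to a limit $y_\infty\ge0$. The function $z$ is increasing by \eqref{eq:z}. It has the same limit because $0<y-z\le Ix_0^2\to0$.

(ii) Suppose that the solution is complete. Then $y$ is eventually less than a negative constant, so $x$ grows at least exponentially by \eqref{eq:x}. As $K$ decays only polynomially, $Kx\ge1$ for large $s$, and then
\[
(y^2-2x)'=2x|y|\,(Kx-1)\ge0.
\]
Since $x\to\infty$, we get $y^2\ge x$ for large $s$. Hence $(x^{-1/2})'=\frac12x^{-1/2}y\le-\frac12$ for all large $s$, which is impossible for a positive function. So the interval of existence is finite. If $y$ were bounded on it, then so would $x$ be, by \eqref{eq:x}, and the solution could be continued. Therefore $y\to-\infty$.
\end{proof}

Next, we compare two solutions.

\begin{lemma}\label{lem:comparison}
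Let $(x_0,y_0)\ne(\hat x_0,\hat y_0)$ satisfy $0<x_0\le\hat x_0$ and $y_0\ge\hat y_0$. If $(\hat x_0,\hat y_0)\notin U_-$, then $(x_0,y_0)\in U_+$ and $y_\infty>\hat y_\infty$.
\end{lemma}

\begin{proof}
The solution $(\hat x,\hat y)$ is complete. Wherever $(x,y)$ is defined, $u=\log(\hat x/x)$ satisfies
\[
u'=y-\hat y,\qquad u''=Kx^2(e^{2u}-1).
\]
The numbers $u(0)$ and $u'(0)$ are non-negative and not both zero, so $u>0$ for small $s>0$. While $u>0$ we have $u''>0$, and hence $u'>0$, so $u$ cannot return to zero. Thus $y-\hat y$ is positive and increasing for $s>0$. In particular $y\ge\hat y\ge0$, so Lemma \ref{lem:trichotomy}(i) applies to $(x,y)$, and $y_\infty>\hat y_\infty\ge0$.
\end{proof}

\subsection{Existence of the boundary}\label{sec:boundary}
We can now classify the complete solutions of \eqref{eq:model}.

\begin{theorem}\label{thm:model}
There is a continuous, strictly increasing bijection $\beta\colon[0,\infty)\to[0,\infty)$ such that the solution with $x_0>0$ is complete if and only if $y_0>0$ and $x_0\le\beta(y_0)$. Such a solution has $y_\infty=0$ if and only if $x_0=\beta(y_0)$. Moreover,
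\begin{equation}\label{eq:bounds}
\frac{y_0}{\int_0^\infty K\,ds}\ \le\ \beta(y_0)^2\ \le\ \frac{y_0}{\int_0^\infty Ke^{-2y_0s}\,ds}.
\end{equation}
\end{theorem}

\begin{proof}
If $y_0\le0$, then $(x_0,y_0)\in U_-$, because $y$ is strictly decreasing. Fix $y_0>0$. If $(x_0,y_0)\notin U_+$, then $z(0)\le0$, that is,
\begin{equation}\label{eq:lower}
y_0\le x_0^2\int_0^\infty K\,ds.
\end{equation}
If $(x_0,y_0)\notin U_-$, then the solution is complete, and $x\ge x_0e^{-y_0s}$ by \eqref{eq:x}. So
\begin{equation}\label{eq:upper}
y_0\ge y_0-y_\infty=\int_0^\infty Kx^2\,ds\ge x_0^2\int_0^\infty Ke^{-2y_0s}\,ds.
\end{equation}
Hence $(x_0,y_0)$ lies in $U_+$ for small $x_0>0$, and in $U_-$ for large $x_0$. These sets are open and disjoint, and $(0,\infty)$ is connected. So there is a number $\beta(y_0)>0$ for which $(\beta(y_0),y_0)$ lies in neither.

Applying Lemma \ref{lem:comparison} with this point in each of the two roles gives
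\[
(x_0,y_0)\in U_+\ \text{ for }\ 0<x_0<\beta(y_0),
\qquad
(x_0,y_0)\in U_-\ \text{ for }\ x_0>\beta(y_0).
\]
With Lemma \ref{lem:trichotomy}, this proves the claims about completeness and about $y_\infty$.

For each $c>0$, the subsets $\{\beta>c\}$ and $\{\beta<c\}$ of $(0,\infty)$ are slices of the open sets $U_+$ and $U_-$. So $\beta$ is continuous. If $0<\hat y_0<y_0$, then Lemma \ref{lem:comparison} puts $(\beta(\hat y_0),y_0)$ in $U_+$, so $\beta(\hat y_0)<\beta(y_0)$. Finally, both \eqref{eq:lower} and \eqref{eq:upper} hold at $x_0=\beta(y_0)$, which gives \eqref{eq:bounds}. These bounds show that $\beta\to0$ as $y_0\to0$, and that $\beta\to\infty$ as $y_0\to\infty$. We set $\beta(0)=0$.
\end{proof}

\subsection{Asymptotics of solutions}\label{sec:asymptotics}
It remains to return to the original variables.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Define $f(g_1^+)=\frac12\beta(2g_1^+-\ell^{-2})$. By \eqref{eq:initial} and Theorem \ref{thm:model}, the complete solutions are exactly those with the initial conditions in (i) and (ii). In case (ii), \eqref{eq:change} gives
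\[
G_\infty=\ell^{-1}+\ell\,y_\infty.
\]
So $G_\infty\ge\ell^{-1}$, with equality exactly when $|f_1^+|=f(g_1^+)$.

For the decay rates, we may take $x_0>0$. Since $z\le y_\infty\le y$, we have
\begin{equation}\label{eq:squeeze}
0\le y-y_\infty\le Ix^2\le Ix_0^2=O(s^{-4}).
\end{equation}
Thus $y-y_\infty$ is integrable, and by \eqref{eq:x} the function $xe^{y_\infty s}$ has a finite positive limit. So does $xe^{(G_\infty-\ell^{-1})t}$, because $s-\ell t$ converges. Now $f^+=A_3wx$ and $g^+-g^+_{\mathrm{ab}}=A_3(y-y_\infty)$, so \eqref{eq:decay} follows from Lemma \ref{lem:weight} and \eqref{eq:squeeze}.

Finally, write \eqref{eq:connection} as $A=\sum_i\alpha_iE_i\otimes e_i^+$. Its curvature is the cyclic sum
\[
F_A=\sum_{(ijk)}E_i\otimes\Bigl(\dot\alpha_i\,dt\wedge e_i^++(\alpha_j\alpha_k-\alpha_i)\,e_j^+\wedge e_k^+-\alpha_i\,e_j^-\wedge e_k^-\Bigr).
\]
In the orthonormal coframe $dt$, $A_ie_i^+$, $B_ie_i^-$, the second and third coefficients are
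\[
f^+\Bigl(g^+-\frac1{A_3}\Bigr),\ \ -\frac{A_1f^+}{B_1B_3}\quad(i=1,2),
\qquad\quad
(f^+)^2-\frac{A_3g^+}{A_1^2},\ \ -\frac{A_3g^+}{B_1^2}\quad(i=3).
\]
By \eqref{eq:metric} and \eqref{eq:odes}, the first coefficient $\dot\alpha_i/A_i$ equals the third minus the second. A complete solution has $f^+=O(t^{-5/2})$ and $g^+=O(1)$, so $|F_A|=O(t^{-2})$. For any other solution, Lemma \ref{lem:trichotomy}(ii) shows that $A_3g^+/B_1^2$, and hence $|F_A|$, blows up at a finite value of $t$. If $f_1^+\ne0$, then $\alpha_1=\alpha_2\neq0$ for $t>0$, so $E_1$ and $E_2$ are values of $F_A$ at each such point. They generate $\su(2)$, so $A$ is irreducible.
\end{proof}

The same two monotone functions also recover the deformations of an abelian instanton with $G_\infty$ held fixed, which are found in \cite[\S3.4]{ST25} by shooting from infinity.

\begin{corollary}
The map $(f_1^+,g_1^+)\mapsto(f_1^+,G_\infty)$ is a homeomorphism from the region $\{g_1^+\ge\frac12\ell^{-2},\ |f_1^+|\le f(g_1^+)\}$ onto $\R\times[\ell^{-1},\infty)$.
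\end{corollary}

\begin{proof}
On this closed region, $y_\infty=\inf_sy(s)=\sup_sz(s)$ is both upper and lower semi-continuous. For fixed $x_0$, it vanishes at $y_0=\beta^{-1}(|x_0|)$, and it is strictly increasing in $y_0$ by Lemma \ref{lem:comparison} (trivially so if $x_0=0$). Since $y_\infty\ge z(0)=y_0-I(0)x_0^2$, the map $(x_0,y_0)\mapsto(x_0,y_\infty)$ is a proper continuous bijection onto $\R\times[0,\infty)$. It is therefore a homeomorphism.
\end{proof}

\begin{remark}
By \eqref{eq:bounds}, $f(g_1^+)^2\sim(2g_1^+-\ell^{-2})/(4I(0))$ as $g_1^+$ decreases to $\frac12\ell^{-2}$. So, to leading order, the boundary is a parabola where it meets the abelian line.
\end{remark}

\end{document}
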